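\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\spt}{\operatorname{spt}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title[A short proof of generic non-smoothness]{A short proof that area-minimizing submanifolds are not generically smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that, in dimension $d\ge3$ and codimension $c\ge3$, a non-zero integral homology class with a smooth representative admits an open set of Riemannian metrics in which all its area-minimizers have singular sets of dimension at least $\max\{d-5,d-c\}$. We give a short, self-contained proof, which applies to every non-zero class. A monotone limit of conformal factors replaces the gluing of calibrations, and a first order Taylor polynomial of the area integrand replaces Lawlor's retractions.
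\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed smooth manifold of dimension $d+c$, and let $[\Sigma]\in H_d(M,\Z)$. The starting point is the work of Federer--Fleming \cite{FF} and Almgren \cite{Alm}:
\begin{quote}
\emph{For each Riemannian metric, $[\Sigma]$ contains an integral current of least area, and the singular set of any such current has Hausdorff dimension at most $d-2$.}
\end{quote}
White asked whether a generic choice of metric removes the singular set altogether \cite[Problem 5.16]{Prob}. This is so for $d=2$ \cite{Wh}, and for hypersurfaces of low dimension (see \cite{CMSW} and its references). In general it is not.

\begin{thm}[Liu \cite{Liu}]\label{t1}
Generic smoothness of area-minimizing integral currents fails when $d\ge5$ and $c\ge3$, and also when $3\le c\le d\le4$.
\end{thm}

Our purpose is to give a short proof of the quantitative theorem behind this statement. The space of smooth metrics carries the $C^\infty$ topology, $\Hm^s$ is Hausdorff measure, and the empty set has dimension $-1$.

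\begin{thm}\label{t2}
Let $d,c\ge3$ and $[\Sigma]\ne0$, and put $s=\max\{d-5,d-c\}$. There is a non-empty open set $\Omega$ of smooth metrics on $M$ such that, for each $g\in\Omega$, every $g$-area-minimizing integral current $T$ in $[\Sigma]$ satisfies
\[
\dim_{\Hm}\Sing T\ge s .
\]
If $s\ge0$, then in fact $\Hm^s(\Sing T)>0$.
\end{thm}

The dimension bound is \cite[Theorem 2]{Liu}, where $M$ is oriented and $[\Sigma]$ is assumed to have a smoothly embedded representative with integer multiplicities. We need neither assumption, and we use no result of \cite{Liu}. An analogue in mod $2$ homology is proved in \cite{Liu2}; we do not consider it here.

\subsection{Plan of the proof}
We use the same two singularities as Liu: a transverse crossing of two sheets, which gives the number $d-c$, and a family of cones over $\CP$, which gives $d-5$. As in \cite{Liu}, where the construction is attributed to Smale (cf.\ \cite{Sm}), they are attached to a representative of $[\Sigma]$ by suspension and connected sum. The proof is shorter for three reasons.

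\begin{enumerate}
\item \emph{The representative is never made area-minimizing.} Liu builds a smooth metric in which it minimizes, by means of Whitney stratifications, regular neighborhoods and Zhang's gluing of calibrations \cite{Zh1,Zh2}. Zhang's idea of enlarging the metric away from the representative is kept here, but we let the conformal factor increase to $+\infty$. The constancy theorem then identifies the limit of the minimizers. This suffices to show that the metrics having a minimizer with small singular set are not dense.

\item \emph{Crossings are calibrated by smooth forms.} The persistence of crossings was suggested by Morgan \cite{Mo}. Lawlor proved it in $\R^6$ \cite[Section 6.4]{La} by spanning the two boundary components by minimal sheets and calibrating their sum. We follow this outline. Lawlor and Liu calibrate with Lipschitz retractions governed by a differential inequality, and the estimates for these in a curved metric form the longest part of \cite{Liu}. We take instead, for each sheet, the first order Taylor polynomial of the area integrand, and we add the two. When $c\ge3$, each summand vanishes to second order at the tangent planes of the other sheet, so no further computation is needed.

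\item \emph{No area-minimizing cone is needed.} Liu calibrates the cone over the Veronese $\CP$ using the Lie algebra $\mathfrak{su}(3)$. Our limiting metric may be discontinuous at the vertex, and in such a metric any cone can be calibrated. The slicing argument that then produces singular points is Liu's, and the use of non-bounding links goes back to Haskins--Pacini \cite{HP}.
\end{enumerate}

That the Taylor polynomial in (2) is a closed form is classical. It belongs to the theory of geodesic fields \cite{We}; see also \cite{Fe2} and, for minimal graphs in Euclidean space, \cite{TW}. The calibration of two orthogonal planes by the sum of their volume forms is classical as well \cite{HL}.

\subsection{Overview of the paper}
Section \ref{sbasic} fixes notation and states the standard results we use. Section \ref{srep} constructs the representative, and Section \ref{slimit} makes minimizers converge to it. Sections \ref{scross} and \ref{scone} treat the two singularities. Section \ref{send} deduces the theorems.

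\section{Basic definitions}\label{sbasic}
Until Section \ref{send}, we assume that $M$ is connected, $d,c\ge3$ and $[\Sigma]\neq0$.

\subsection{Currents and singular sets}
Currents are $d$-dimensional, integral and compactly supported, and a cycle is a current without boundary. We write $T|_A$ for the restriction of $T$ to a set $A$. Given a smooth reference metric, $\|T\|$ is the mass measure of $T$ and $\vec T$ is its orienting unit $d$-vector. The measure $\|T\|$ vanishes on $\Hm^d$-null sets. For a Borel metric $g$, the mass of $T$ is
\[
\M_g(T)=\int|\vec T|_g\,d\|T\|.
\]
A point of $\spt T$ is regular if, near it, $T$ is an integer multiple of a smooth embedded oriented submanifold. The other points of $\spt T$ form $\Sing T$.

\begin{defn}
For an integer $s\ge0$, let $\D_s$ be the set of smooth metrics $g$ on $M$ for which some $g$-area-minimizing cycle $T$ in $[\Sigma]$ has $\Hm^s(\Sing T)=0$.
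\end{defn}

Our task is to show that $\D_s$ is not dense for $s=\max\{d-5,d-c\}\ge0$.

\subsection{Three classical facts}
\begin{fact}[Compactness; {\cite{FF}, \cite[4.2.17, 4.4.2]{Fe}}]\label{fcpt}
A sequence of cycles $T_j$ in $[\Sigma]$ with bounded mass has a subsequence converging to a cycle $T$ in $[\Sigma]$. Along it, $\int f\,d\|T\|\le\liminf\int f\,d\|T_j\|$ for every continuous $f\ge0$.
\end{fact}

\begin{fact}[Constancy; {\cite[4.1.31]{Fe}}]\label{fconst}
Let $N$ be a connected oriented $d$-dimensional submanifold without boundary, relatively closed in an open set $U$. If $T$ is a cycle and $U\cap\spt T\subset N$, then $T|_U=kN$ for an integer $k$.
\end{fact}

\begin{fact}[Allard; {\cite[Section 8]{All}, \cite[Sections 17, 24]{Si}}]\label{fall}
Let $g_j$ be metrics converging in $C^\infty_{\rm loc}$ on an open set $U$, and let $T_j$ be $g_j$-stationary cycles. Suppose that $T_j\to T$ and $\|T_j\|\to\|T\|$ in $U$, and that $T|_U$ is a properly embedded smooth submanifold $N$ with multiplicity one. Then every compact subset of $U$ has a neighborhood in which, for large $j$, the current $T_j$ is a normal graph over $N$ with multiplicity one, and the graphing sections tend to zero in $C^\infty$.
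\end{fact}

This is the usual combination of the monotonicity formula, Allard's regularity theorem and Schauder estimates. We express its conclusion by saying that $T_j\to T$ \emph{smoothly} in $U$.

\subsection{Models and calibrations}\label{smodel}
Let $0\le s\le d-2$ and $m=d+c-s$. Let $\T^s=\R^s/\Z^s$, which is a point if $s=0$. On $\T^s\times\R^m$ we use coordinates $(l,z)$ and the flat metric $\delta$, and we put $r=|z|$ and $dl=dl_1\wedge\dots\wedge dl_s$. Given a non-empty closed oriented submanifold $\Gamma^{d-s-1}$ of the unit sphere $S^{m-1}$, set
\[
K=\T^s\times\{t\theta: t\ge0,\ \theta\in\Gamma\}.
\]
Let $V=\T^s\times D$, where $D\subset\R^m$ is a compact convex neighborhood of $0$. The \emph{model} $C$ is the current of integration over $K\cap V$.

\begin{defn}\label{dcal}
Let $g$ be a bounded Borel metric on $V$. A bounded Borel $d$-form $\phi$ on $V$ \emph{strictly calibrates} $C$ in $(V,g)$ if
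\begin{enumerate}
\item[(a)] $R(\phi)=0$ for every cycle $R$ supported in $V$;
\item[(b)] $\phi_p(\xi)\le|\xi|_g$ for every $p\in V$ and every non-zero simple $d$-vector $\xi$ at $p$, with strict inequality when $p\notin K$;
\item[(c)] $\phi(\vec C)=|\vec C|_g$ holds $\|C\|$-almost everywhere.
\end{enumerate}
\end{defn}

Since $V$ deformation retracts onto $\T^s$ and $s<d$, every cycle in $V$ bounds in $V$. In particular, smooth closed forms satisfy (a).

\begin{lem}\label{lcal}
Suppose $C$ is strictly calibrated in $(V,g)$. Let $R$ be supported in $V$, with $\partial R=k\,\partial C$ for an integer $k\neq0$. Then $\M_g(R)\ge|k|\,\M_g(C)$, and equality holds only if $R=kC$.
\end{lem}
\begin{proof}
We may assume $k>0$. Then $\M_g(R)\ge R(\phi)=kC(\phi)=k\M_g(C)$. In case of equality, (b) gives $\spt R\subset K$, so $R-kC$ is a compactly supported cycle in $K$. Each component of the manifold $K\setminus\{r=0\}$ is unbounded. By Fact \ref{fconst}, $R-kC$ vanishes off the $\Hm^d$-null set $\{r=0\}$, and hence is zero.
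\end{proof}

From now on the letter $V$ is reserved for $\{r\le2\}$. We will also apply Definition \ref{dcal} and Lemma \ref{lcal} to one smaller domain, called $Q$.

\section{Preparing a representative that contains the model}\label{srep}
\begin{lem}\label{lrep}
Given a model $C$ in $V$, there are an embedding $V\subset M$ and a cycle $S$ in $[\Sigma]$ such that
\begin{enumerate}
\item $S|_V=C$;
\item for some compact $\Hm^d$-null set $Z$, the restriction of $S$ to $M\setminus(V\cup Z)$ is a connected, properly embedded, smooth oriented submanifold with multiplicity one.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Removing multiplicities.} Triangulate $M$ smoothly and represent $[\Sigma]$ by a simplicial cycle $\sum a_i\sigma_i$, with distinct simplices $\sigma_i$ oriented so that $a_i>0$. Choose a $(d+1)$-simplex $\tau_i$ having $\sigma_i$ as a face, and choose $a_i$ distinct points on the open segment between the barycenters of $\sigma_i$ and $\tau_i$. Replace $a_i\sigma_i$ by the sum of the $a_i$ cones over $\partial\sigma_i$ with these vertices. The homology class is unchanged, and the cones meet one another only in the $(d-1)$-skeleton. We obtain a cycle $S_0$ in $[\Sigma]$ that is a sum of finitely many smooth $d$-simplices, each with coefficient one and with interior disjoint from the others.

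\emph{Inserting the model.} The closure of the cone over $\Gamma$ in $S^m=\R^m\cup\{\infty\}$ is the suspension of $\Gamma$. It defines a cycle $\widehat\Gamma$ of dimension $d-s$. Choose $q\in\R^m$ with $|q|>2$ and $q\notin\spt\widehat\Gamma$, so that $S^m\setminus\{q\}\cong\R^m$. By repeated use of $S^1\times\R\cong\R^2\setminus\{0\}$, the manifold $\T^s\times\R^m$ is diffeomorphic to an open subset of $\R^{d+c}$. We may therefore embed $\T^s\times(S^m\setminus\{q\})$, which contains $V$, in a coordinate ball of $M$ disjoint from $\spt S_0$. The cycle $S_1=\T^s\times\widehat\Gamma$ lies in this ball and so is a boundary. Hence $S_0+S_1$ lies in $[\Sigma]$ and satisfies (1).

\emph{Connecting the pieces.} Let $Z$ be the union of $\T^s\times\{\infty\}$ and the boundaries of the simplices of $S_0$. Then $S_0+S_1$ satisfies (2), except that the submanifold has finitely many components instead of one. The set $M\setminus V$ is connected, because $V$ is a tubular neighborhood of a submanifold of codimension $m\ge2$. The support of $S_0+S_1$ is a finite union of submanifolds of codimension at least $2$. By general position, we can join one component to each of the others by disjoint arcs in $M\setminus V$ that meet this support only at their endpoints. Take oriented connected sums along these arcs and round the corners; the orientations can be matched since $c\ge2$. Each connected sum adds the boundary of a thin $(d+1)$-dimensional solid tube, so the class is unchanged. Since $d\ge2$, deleting the discs at the ends of the tubes disconnects nothing. The resulting cycle is $S$.
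\end{proof}

\section{Making minimizers converge to the representative}\label{slimit}
\begin{lem}\label{llimit}
Let $w:V\to(0,\infty)$ be bounded and lower semicontinuous, and smooth on an open set $O$ with $\{0<r<2\}\subset O\subset\{r<2\}$. Suppose the model $C$ is strictly calibrated in the metric $h=w^{2/d}\delta$. Embed $V$ in $M$ as in Lemma \ref{lrep}. If $\D_s$ is dense, then there are smooth metrics $g_j$ and cycles $T_j$ on $M$ such that
\begin{enumerate}
\item $T_j$ minimizes $\M_{g_j}$ in its homology class, and $\Hm^s(\Sing T_j)=0$;
\item $g_j\to h$ in $C^\infty_{\rm loc}(O)$;
\item $T_j\to C$ smoothly in $\{0<r<2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Choosing the metrics.} Let $S$ be given by Lemma \ref{lrep}. As reference metric, take a smooth metric $g_0$ on $M$ that equals $\delta$ on $V$. Extend $w$ to $M$ by
\[
w=\sup\nolimits_V w\quad\text{on }\spt S\setminus V,\qquad w=+\infty\quad\text{on }M\setminus(V\cup\spt S).
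\]
The extension is positive and lower semicontinuous, so it is the pointwise limit of an increasing sequence of positive smooth functions $f_j$. Choose an increasing sequence $\chi_j\in C_c^\infty(O;[0,1])$ that eventually equals $1$ on each compact subset of $O$, and put $w_j=\chi_jw+(1-\chi_j)f_j$. The $w_j$ are smooth and positive, they increase to $w$, and they eventually equal $w$ on each compact subset of $O$. Define
\[
E_j(R)=\int w_j\,d\|R\|,\qquad E(R)=\int w\,d\|R\|.
\]
Then $0<E(S)<\infty$, and $E_j$ is the mass in the metric $w_j^{2/d}g_0$. By density, choose $g_j\in\D_s$ within $1/j$ of this metric in $C^j(M)$, and so close to it that
\[
(1+1/j)^{-1}E_j\le\M_{g_j}\le(1+1/j)E_j .
\]
Let $T_j$ be a $g_j$-minimizer in $[\Sigma]$ with $\Hm^s(\Sing T_j)=0$. Then (1) and (2) hold.

\emph{Passing to the limit.} Comparison with $S$ gives $E_j(T_j)\le(1+1/j)^2E(S)$. Since $w_j\ge w_1>0$, Fact \ref{fcpt} lets us pass to a subsequence with $T_j\to T$, where $T$ lies in $[\Sigma]$. For continuous $f\ge0$ and fixed $i$,
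\[
\int fw_i\,d\|T\|\le\liminf_j\int fw_i\,d\|T_j\|\le\liminf_j\int fw_j\,d\|T_j\|.
\]
Letting $i\to\infty$, monotone convergence yields
\begin{equation}\label{elsc}
\int fw\,d\|T\|\le\liminf_j\int fw_j\,d\|T_j\|.
\end{equation}
In particular, taking $f=1$,
\begin{equation}\label{eup}
E(T)\le\liminf_jE_j(T_j)\le\limsup_jE_j(T_j)\le E(S)<\infty .
\end{equation}

\emph{Identifying the limit.} Since $E(T)$ is finite, $\spt T\subset V\cup\spt S$. By Lemma \ref{lrep}(2) and Fact \ref{fconst}, there is an integer $k$ with $T=kS$ outside $V\cup Z$. As $Z$ is $\Hm^d$-null, the cycle $T-kS$ is supported in $V$, and therefore bounds. Thus $[\Sigma]=k[\Sigma]$, which forces $k\ne0$. The current $T|_V=kC+(T-kS)$ has boundary $k\,\partial C$, so Lemma \ref{lcal} gives
\[
E(T)=\M_h(T|_V)+|k|\,E(S|_{M\setminus V})\ge|k|\,E(S).
\]
By \eqref{eup}, $|k|=1$ and equality holds. Hence $T|_V=kC$, again by Lemma \ref{lcal}. Replacing $T_j$ and $T$ by their negatives if necessary, we have $T=S$.

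Equality now holds in \eqref{eup}, so $E_j(T_j)\to E(T)$. For continuous $0\le f\le1$, apply \eqref{elsc} to both $f$ and $1-f$. It follows that $w_j\|T_j\|\to w\|T\|$ as measures, and hence $\|T_j\|\to\|C\|$ in $O$. Fact \ref{fall} gives (3).
\end{proof}

\section{Transverse crossings persist}\label{scross}
\begin{lem}\label{lcross}
If $3\le c\le d$, then $\D_{d-c}$ is not dense.
\end{lem}

In this section $s=d-c$, $m=2c$ and $z=(x,y)\in\R^c\times\R^c$. We write $dx=dx_1\wedge\dots\wedge dx_c$, and similarly $dy$. The model is the sum of the two sheets $\{y=0\}$ and $\{x=0\}$, oriented by $dl\wedge dx$ and $dl\wedge dy$. Put
\[
w=1+|x|^2+|y|^2,\qquad h=w^{2/d}\delta,
\]
\[
\phi_0=(1+|x|^2)\,dl\wedge dx+(1+|y|^2)\,dl\wedge dy .
\]
The form $\phi_0$ is closed.

\subsection{The unperturbed calibration}
Let $G$ be the compact manifold of $\delta$-unit simple $d$-vectors in $\R^{d+c}$, and let $\xi_X,\xi_Y\in G$ orient the two sheets. For $p=(l,x,y)$ and $\xi\in G$, put
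\[
\rho^2(p,\xi)=\min\big\{|y|^2+|\xi-\xi_X|^2,\ |x|^2+|\xi-\xi_Y|^2\big\}.
\]
So $\rho$ is the distance to the set of pairs formed by a point of a sheet and the tangent plane of that sheet.

\begin{lem}\label{lgap}
The function $F_h(p,\xi)=|\xi|_h-\phi_0(\xi)$ vanishes where $\rho=0$, and $F_h\ge\rho^2/8$ everywhere. In particular, $\phi_0$ strictly calibrates the model in $(V,h)$.
\end{lem}
\begin{proof}
Let $a=(dl\wedge dx)(\xi)$ and $b=(dl\wedge dy)(\xi)$. Then
\[
F_h=(1-a-b)+(1-a)|x|^2+(1-b)|y|^2 ,
\]
which vanishes where $\rho=0$.

The plane of $\xi$ meets $\{0\}\times\R^{2c}$ in a subspace of dimension at least $d-s=c$. It therefore has an orthonormal basis whose first $c$ vectors have the form $(0,x^i,y^i)$. Hadamard's inequality gives $|a|\le\prod_i|x^i|$ and $|b|\le\prod_i|y^i|$. By $c\ge3$ and the arithmetic--geometric mean inequality,
\[
|a|^{2/3}+|b|^{2/3}\le|a|^{2/c}+|b|^{2/c}\le\frac1c\sum_{i=1}^c\big(|x^i|^2+|y^i|^2\big)=1 .
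\]
By symmetry, assume $a\ge b$. If $b>0$, then $b^{2/3}\le\frac12$ and $b^{2/3}\le1-a^{2/3}\le1-a$. Hence
\[
b\le\tfrac12,\qquad b\le\tfrac1{\sqrt2}(1-a)\le\tfrac34(1-a).
\]
These bounds are trivial if $b\le0$. Since $|\xi-\xi_X|^2=2(1-a)$, we conclude that
\[
F_h\ge\tfrac14(1-a)+\tfrac12|y|^2\ge\tfrac18\rho^2.\qedhere
\]
\end{proof}

\subsection{Calibrating in nearby metrics}
Let
\[
Q=\{|x|\le1,\ |y|\le1\}\subset\{r<2\},\qquad X=Q\cap\{y=0\},\qquad Y=Q\cap\{x=0\}.
\]

\begin{lem}\label{lpert}
There is $\varepsilon>0$ with the following property. If $g$ is a smooth metric on $Q$ with $\|g-h\|_{C^3}<\varepsilon$, and both $X$ and $Y$ are minimal for $g$, then $X+Y$ is strictly calibrated in $(Q,g)$.
\end{lem}
\begin{proof}
Write $t=(l,x)$ for the coordinates on $X$, and $dt=dl\wedge dx$. For a $c\times d$ matrix $P$, set
\[
\xi_P=\bigwedge_{i=1}^d\Big(\partial_{t_i}+\sum_\mu P_i^\mu\,\partial_{y_\mu}\Big),\qquad A(t,y,P)=|\xi_P|_{g(t,y)}.
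\]
The graph of $u:X\to\R^c$ has area $\int A(t,u,Du)\,dt$. Let $A^0$, $A^0_\mu$ and $A^{0,i}_\mu$ be the values at $(t,0,0)$ of $A$, $\partial A/\partial y_\mu$ and $\partial A/\partial P^\mu_i$. These are functions of $t$. Minimality of $X$ is the Euler--Lagrange equation
\begin{equation}\label{eEL}
A^0_\mu=\sum_i\partial_{t_i}A^{0,i}_\mu .
\end{equation}
Define a closed $d$-form on $Q$ by
\[
\phi_X=A^0\,dt+d\Big(\sum_{\mu,i}y_\mu A^{0,i}_\mu\ \iota_{\partial_{t_i}}dt\Big).
\]
By \eqref{eEL},
\begin{equation}\label{ephi}
\phi_X=\Big(A^0+\sum_\mu A^0_\mu y_\mu\Big)dt+\sum_{\mu,i}A^{0,i}_\mu\,dy_\mu\wedge\iota_{\partial_{t_i}}dt .
\end{equation}
We make two observations about functions of $(p,\xi)\in Q\times G$.

First, $(dy_\mu\wedge\iota_{\partial_{t_i}}dt)(\xi_P)=P^\mu_i$. So $\phi_X(\xi_P)$ is the first order Taylor polynomial of $A$ in $(y,P)$ at $(0,0)$. The map $P\mapsto\xi_P/|\xi_P|_\delta$ is a chart of $G$ around $\xi_X$. Hence $|\xi|_g-\phi_X(\xi)$ vanishes, together with its differential, on $X\times\{\xi_X\}$.

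Second, each monomial in \eqref{ephi} contains at least $c-1\ge2$ of the factors $dx_1,\dots,dx_c$. On a plane near $\xi_Y$, each of these restricts to a covector of size $O(|\xi-\xi_Y|)$. Hence $\phi_X(\xi)=O(|\xi-\xi_Y|^2)$ uniformly on $Q$. So $\phi_X(\xi)$ vanishes, together with its differential, on $Y\times\{\xi_Y\}$.

Define $\phi_Y$ in the same way with $x$ and $y$ exchanged. By the two observations and their counterparts for $\phi_Y$, the function
\[
F_g(p,\xi)=|\xi|_g-(\phi_X+\phi_Y)(\xi)
\]
vanishes, together with its differential, on $\{\rho=0\}$.

For $g=h$ we have $A=w\sqrt{\det(I+P^{\mathsf T}P)}$, so $A^0=1+|x|^2$ and $A^0_\mu=A^{0,i}_\mu=0$. Thus both sheets are $h$-minimal, $\phi_X+\phi_Y=\phi_0$, and $F_h$ is the function of Lemma \ref{lgap}. The coefficients in \eqref{ephi} involve only $g$ and its first derivatives. Therefore $F_g\to F_h$ in $C^2(Q\times G)$ as $g\to h$ in $C^3(Q)$. Taylor's theorem gives, with a constant $B$ independent of $g$,
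\[
|F_g-F_h|\le B\,\|F_g-F_h\|_{C^2}\,\rho^2 .
\]
For small $\varepsilon$, Lemma \ref{lgap} now gives $F_g\ge\rho^2/16$. Since $F_g=0$ on $\{\rho=0\}$, the closed form $\phi_X+\phi_Y$ strictly calibrates $X+Y$.
\end{proof}

\subsection{Proof of Lemma \ref{lcross}}
Suppose $\D_s$ is dense. By Lemma \ref{lgap}, we may apply Lemma \ref{llimit} with $O=\{r<2\}$ to obtain $g_j$ and $T_j$. All statements below are for large $j$.

\emph{Two minimal sheets.} Since $\partial Q$ is a compact subset of $\{0<r<2\}$, the convergence of $T_j$ is smooth near it. So $\partial(T_j|_Q)$ is the sum of the graphs of smooth maps $\bar u_j:\partial X\to\R^c$ and $\bar v_j:\partial Y\to\R^c$, which tend to zero in $C^\infty$.

Let $\mathcal E_g(u)$ be the Euler--Lagrange operator of $\int_XA(t,u,Du)\,dt$. Fix $0<\alpha<1$. Near $(h,0)$, the map
\[
(g,u)\longmapsto\big(\mathcal E_g(u),\,u|_{\partial X}\big)
\]
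is continuously differentiable from $C^6(Q)\times C^{4,\alpha}(X)$ to $C^{2,\alpha}(X)\times C^{4,\alpha}(\partial X)$, and it vanishes at $(h,0)$. For $g=h$, the quadratic part of $A(t,u,Du)$ is $|u|^2+\frac12(1+|x|^2)|Du|^2$. The derivative in $u$ at $(h,0)$ is therefore
\[
u\longmapsto\big(2u-\operatorname{div}((1+|x|^2)\nabla u),\ u|_{\partial X}\big).
\]
This acts on each component of $u$ separately, and it is an isomorphism by the maximum principle and Schauder theory \cite[Chapter 6]{GT}. The implicit function theorem gives $u_j\to0$ in $C^{4,\alpha}(X)$, with boundary values $\bar u_j$, whose graph $X_j$ is $g_j$-minimal. By elliptic regularity \cite[Chapter 6]{Mor}, $u_j$ is smooth up to the boundary. In the same way we obtain $v_j$ on $Y$, with $g_j$-minimal graph $Y_j$. By construction,
\[
\partial(T_j|_Q)=\partial(X_j+Y_j).
\]
Cycles in $V$ bound, so replacing $T_j|_Q$ by $X_j+Y_j$ preserves the homology class of $T_j$. Hence
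\begin{equation}\label{ecomp}
\M_{g_j}(T_j|_Q)\le\M_{g_j}(X_j+Y_j).
\end{equation}

\emph{Straightening the sheets.} Fix a smooth function $\chi:\R^c\to[0,1]$, compactly supported in the open unit ball and equal to $1$ near $0$. Put
\[
\Psi_j(l,x,y)=\big(l,\ x-\chi(x)v_j(l,y),\ y-\chi(y)u_j(l,x)\big).
\]
These maps send $Q$ into itself, preserve its faces, and tend to the identity in $C^4$. They are therefore diffeomorphisms of $Q$. The equation $y=\chi(y)u_j$ forces $|y|$ to be small, so it is equivalent to $y=u_j$. Thus $\Psi_j(X_j)=X$, and likewise $\Psi_j(Y_j)=Y$.

The metrics $(\Psi_j)_*g_j$ tend to $h$ in $C^3(Q)$, and $X,Y$ are minimal for them. By Lemma \ref{lpert}, $X+Y$ is strictly calibrated in these metrics. The image of $T_j|_Q$ under $\Psi_j$ has boundary $\partial(X+Y)$, and by \eqref{ecomp} its mass is at most that of $X+Y$. Lemma \ref{lcal} shows that this image is $X+Y$.

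So $\Sing T_j$ contains the $s$-dimensional torus $\Psi_j^{-1}(X\cap Y)$. This contradicts $\Hm^s(\Sing T_j)=0$.\qed

\section{Cones over $\CP$ persist}\label{scone}
\begin{lem}\label{lcone}
If $d\ge5$ and $c\ge3$, then $\D_{d-5}$ is not dense.
\end{lem}

In this section $s=d-5$ and $m=c+5\ge8$. Regard $\CP$ as the set of rank one orthogonal projections $\Pi$ of $\mathbb C^3$. The map $\Pi\mapsto\sqrt{3/2}\,(\Pi-I/3)$ embeds it in the unit sphere of the $8$-dimensional space of trace-free Hermitian matrices. So we can choose $\Gamma\subset S^{m-1}$ diffeomorphic to $\CP$. Any embedding would serve.

\subsection{Calibrating the model}
Let $\pi$ be the nearest point projection onto $\Gamma$ from a tubular neighborhood in $S^{m-1}$. Choose a smooth $4$-form $\eta$ on $S^{m-1}$ equal to $\pi^*\mathrm{vol}_\Gamma$ near $\Gamma$. Choose a smooth function $\beta\ge0$ on $S^{m-1}$ with zero set $\Gamma$. Pull both back to $\{r>0\}$ by $(l,z)\mapsto z/|z|$, and set
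\[
\omega=\tfrac15r^5\,\eta\wedge dl,\qquad
\phi=d\omega=\big(r^4\,dr\wedge\eta+\tfrac15r^5\,d\eta\big)\wedge dl,\qquad
w=\big(|\phi|_\delta^2+\beta\big)^{1/2}.
\]
The function $|\phi|_\delta^2$ is smooth and depends only on $z/|z|$. Since $d\eta=0$ near $\Gamma$, at points of $K\setminus\{r=0\}$ the form $\phi$ is the unit simple covector dual to the tangent plane of $K$. We orient $K$ by it. It follows that $w$ is smooth on $\{r>0\}$, lies between two positive constants, and equals $1$ on $K\setminus\{r=0\}$. On $\{r=0\}$, put $\phi=0$ and $w=\inf_{r>0}w$. Then $w$ is lower semicontinuous.

We check that $\phi$ strictly calibrates $C$ in the metric $h=w^{2/d}\delta$. Condition (c) of Definition \ref{dcal} has just been verified. Condition (b) follows from
\[
\phi(\xi)\le|\phi|_\delta|\xi|_\delta\le w|\xi|_\delta=|\xi|_h,
\]
where the second inequality is strict off $K$. For (a), let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Since $|\omega|_\delta=O(r)$, the smooth exact forms $d(\zeta(nr)\omega)$ are uniformly bounded. They converge pointwise to $\phi$ as $n\to\infty$. By dominated convergence, $R(\phi)=0$ for every cycle $R$ in $V$.

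\subsection{Proof of Lemma \ref{lcone}}
Suppose $\D_s$ is dense. Apply Lemma \ref{llimit} with $O=\{0<r<2\}$, and fix a large $j$. Near $\{r=1\}$, the current $T_j$ is a graph
\[
(l,z)\longmapsto\big(l,\ z+\nu(l,z)\big)
\]
over $K$, where $\nu$ is normal to $K$ and small in $C^1$. The graph over each ray of $K$ crosses $\{r=1\}$ exactly once, and does so transversally. Thus, for every $l\in\T^s$, the compact set
\[
W_l=\spt T_j\cap\big(\{l\}\times\{|z|\le1\}\big)
\]
is, near $\{r=1\}$, a smooth $5$-manifold with boundary diffeomorphic to $\CP$.

The projection $V\to\T^s$ is Lipschitz and $\Hm^s(\Sing T_j)=0$. So $W_l$ misses $\Sing T_j$ for almost every $l$. By Sard's theorem, almost every $l$ is also a regular value of the projection restricted to the regular part of $T_j$ in $\{r<2\}$. (When $s=0$, both statements hold for the single point of $\T^0$.)

For such $l$, the set $W_l$ is a compact smooth $5$-manifold with boundary $\CP$. Its Euler characteristic would then satisfy $2\chi(W_l)=\chi(\CP)=3$, which is impossible.\qed

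\section{Conclusions and remarks}\label{send}
\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
If $s=\max\{d-5,d-c\}$ is negative, there is nothing to prove. Let $s\ge0$, and first let $M$ be connected. Lemma \ref{lcross} applies if $s=d-c$, and Lemma \ref{lcone} applies if $s=d-5$. In either case $\D_s$ is not dense, and we take $\Omega$ to be the complement of its closure.

If $M$ is disconnected, choose a component on which $[\Sigma]$ is non-zero. A minimizer on $M$ restricts to a minimizer on this component. So we may take $\Omega$ to be the set of metrics whose restriction lies in the open set just found. This proves Theorem \ref{t2}. The hypotheses of Theorem \ref{t1} say exactly that $d,c\ge3$ and $s\ge0$, so it follows as well.\qed

\subsection{About the codimension}
In Section \ref{scross}, the hypothesis $c\ge3$ is used twice. It gives the quadratic lower bound in Lemma \ref{lgap}, and it keeps $\phi_X$ and $\phi_Y$ from interfering to first order in Lemma \ref{lpert}. Both steps fail for $c=2$. This agrees with the fact that the crossing $\{z_1z_2=0\}\subset\mathbb C^2$ is a limit of the smooth minimizers $\{z_1z_2=\varepsilon\}$.

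\subsection{About the further results of \cite{Liu}}
Liu's longer argument gives two things that Theorem \ref{t2} does not require: a smooth metric in which a prescribed singular cycle is itself minimizing, and an explicit range of angles for which crossings persist. We have not reproved these.

\end{document}
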